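\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\jap}{\langle\nabla\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{The relaxation limit from the two-velocity Baer--Nunziato model to the Kapila model, and its sharp range of validity}
\author{Claude}
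\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kapila model of compressible two-phase flow is formally obtained from the Baer--Nunziato model by sending the velocity relaxation time $\tau$ and the pressure relaxation time $\eps$ to zero. We justify this limit for classical solutions when $\tau=O(\eps)$. The result holds in any dimension, for general equations of state and ill-prepared data, with a first-order rate, and it extends to temperature relaxation. Yong's stability condition fails for this system, and we use a nonlocal symmetrizer instead. The condition $\tau=O(\eps)$ is sharp: uniform Sobolev bounds fail whenever $\tau/\eps\to\infty$. In dimension $d\geq2$ and for $\eps=\tau^\beta$, $1<\beta<2$, they can fail even for well-prepared data that converge in $C^\infty$.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

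Baer and Nunziato \cite{BN} describe a mixture of two compressible phases, each with its own velocity, pressure and temperature. Without mass transfer, their model consists of the following $5+2d$ equations, posed in $\R^d$ with $d\ge1$:
\begin{equation}\label{BN}\tag{$BN$}
\left\{
\begin{aligned}
&\partial_t\alpha_++u_+\cdot\nabla\alpha_+=Q_p,\\
&\partial_tm_\pm+\Div(m_\pm u_\pm)=0,\\
&\partial_t(m_\pm u_\pm)+\Div(m_\pm u_\pm\otimes u_\pm)+\nabla(\alpha_\pm p_\pm)-p_-\nabla\alpha_\pm=\mp Q_u,\\
&\partial_t(m_\pm E_\pm)+\Div\big((m_\pm E_\pm+\alpha_\pm p_\pm)u_\pm\big)-p_-u_+\cdot\nabla\alpha_\pm\\
&\hspace{6cm}=\mp(u_+\cdot Q_u+p_-Q_p+Q_\theta).
\end{aligned}
\right.
\end{equation}
The notation is as follows:
\begin{itemize}
\item $\alpha_+=\alpha$ and $\alpha_-=1-\alpha$ are the volume fractions;
\item $\rho_\pm$ are the densities, $m_\pm=\alpha_\pm\rho_\pm$ and $\rho=m_++m_-$;
\item $u_\pm$, $p_\pm$, $\theta_\pm$ and $\sigma_\pm$ are the velocities, pressures, temperatures and entropies;
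\item $e_\pm$ are the internal energies, and $E_\pm=e_\pm+|u_\pm|^2/2$.
\end{itemize}
We allow any thermodynamically stable equations of state. Each phase has a smooth Gibbs energy $G_\pm(p,\theta)$, defined on an open subset of $\R\times(0,\infty)$, with negative definite Hessian, and
\[
1/\rho_\pm=\partial_pG_\pm>0,\qquad \sigma_\pm=-\partial_\theta G_\pm,\qquad e_\pm=G_\pm+\theta_\pm\sigma_\pm-p_\pm/\rho_\pm .
\]
Perfect and stiffened gases are examples. Writing $\delta f=f_+-f_-$, the exchange terms are
\[
Q_u=k_u\frac{\delta u}{\tau},\qquad Q_p=k_p\frac{\delta p}{\eps},\qquad Q_\theta=k_\theta\frac{\delta\theta}{\mu},
\]
where $k_u,k_p,k_\theta$ are smooth positive functions of the state and $\tau,\eps,\mu$ are the relaxation times. The value $\mu=\infty$ means that there is no heat exchange.

In applications $\tau$ and $\eps$ are very small. By a formal expansion, Kapila, Menikoff, Bdzil, Son and Stewart \cite{Kapila} (see also \cite{MG}) reduced \eqref{BN} to a model with one velocity $u$ and one pressure $p$. For $\mu=\infty$, and with $c_\pm$ the sound speeds, it reads
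\begin{equation}\label{K}\tag{$K$}
\left\{
\begin{aligned}
&\partial_t\alpha+u\cdot\nabla\alpha=\frac{\alpha_+\alpha_-(\rho_-c_-^2-\rho_+c_+^2)}{\alpha_-\rho_+c_+^2+\alpha_+\rho_-c_-^2}\Div u,\\
&\partial_tm_\pm+\Div(m_\pm u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p=0,\\
&\partial_t(\rho E)+\Div((\rho E+p)u)=0,\qquad \rho E=m_+E_++m_-E_-.
\end{aligned}
\right.
\end{equation}
This ``five-equation model'' belongs to a hierarchy of reduced models, whose formal properties are studied in \cite{FL,LF}.

\subsection{Aims of the paper}

Our purpose is to determine when \eqref{K} is the limit of \eqref{BN}.

To our knowledge, the available convergence results start from a system in which the two velocities are already equal. For that system, pressure relaxation was justified in the barotropic case by Burtea, Crin-Barat and Tan \cite{BCT}; see also \cite{CST,BCG1}. Burtea, Crin-Barat and Gonin--Joubert \cite{BCG2} then treated joint pressure and temperature relaxation for two perfect gases with different adiabatic exponents. Their paper is our starting point. These works use the fact that, with one velocity, the mass fraction is transported by the flow.

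With two velocities this is no longer true. The mass fraction loses a derivative through $\Div\delta u$, while the volume fraction has a singular source. The convective part of \eqref{BN} can be symmetrized away from resonance \cite{CHSS}, but no symmetrizing matrix is compatible with the relaxation terms (Remark \ref{rem:yong}). The general theory of Yong \cite{Yong} therefore does not apply.

We construct a nonlocal symmetrizer, which is bounded uniformly in the relaxation times as long as
\begin{equation}\label{cond}
\tau\le\Lambda\min(\eps,\mu)
\end{equation}
for an arbitrary fixed constant $\Lambda\ge1$. This leads to two groups of results.
\begin{itemize}
\item Under \eqref{cond}, solutions of \eqref{BN} are uniformly bounded in $H^s$, $s>d/2+1$. Up to an initial layer, they converge at first order on the whole lifespan of the limit solution (Theorems \ref{thm:LWP} and \ref{thm:limit}). This justifies \eqref{K}. It also derives from \eqref{BN} both the one-velocity model of \cite{BCG2} and its one-temperature limit.
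\item The restriction $\tau=O(\eps)$ cannot be removed. If $\tau/\eps\to\infty$, however slowly, the uniform $H^s$ bounds are false (Theorem \ref{thm:inflation}). If $d\ge2$ and $\eps=\tau^\beta$ with $1<\beta<2$, an example shows that no amount of smoothness of the data restores them (Theorem \ref{thm:vortex}).
\end{itemize}
The formal expansion does not detect this restriction, since it gives \eqref{K} for every ratio $\tau/\eps$. The physical values quoted in \cite{BCG2} from \cite{Kapila}, in the proportions $\tau:\eps:\mu\approx0.1:0.03:18$, satisfy \eqref{cond} with a moderate $\Lambda$.

Several ingredients come from earlier work. We control commutators by $L^1$-in-time bounds on the relaxation terms, as in \cite{BCT,BCG2}. Initial layers and the continuation argument follow the scheme of \cite{Yong}. The first step of our symmetrization is a multidimensional version of the decoupling of $\alpha$ in \cite{CHSS}. The second uses an exact form of the Darcy law for the slip velocity, which appears formally in \cite{GD}. For linear systems with constant coefficients, the gap between Yong's condition and uniform well-posedness is discussed in \cite{JL}. On the negative side, it is classical that the model with $\eps=0$ and $\tau>0$ is not hyperbolic for small nonzero slip \cite{SW}. The mechanism behind Theorem \ref{thm:vortex} is a different one. It is related to the streaming instabilities of dusty gases studied in astrophysics \cite{YG,SH,ML}.

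\section{Strategy to reformulate \texorpdfstring{\eqref{BN}}{(BN)}}\label{sec:sym}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $\|\cdot\|=\|\cdot\|_2$.

\subsection{Some heuristics}

Let $(\be_1,\be_2)$ be the canonical basis of $\R^2$, and set
\[
D_\pm=\partial_t+u_\pm\cdot\nabla,\qquad X_\pm=(p_\pm,\theta_\pm)^T,\qquad H_\pm=-m_\pm\nabla^2G_\pm(X_\pm).
\]
The matrices $H_\pm$ are symmetric positive definite, and
\[
H_\pm\,dX_\pm=m_\pm\,d(-1/\rho_\pm,\sigma_\pm)^T,\qquad \rho_\pm c_\pm^2=\alpha_\pm\,\be_1\cdot H_\pm^{-1}\be_1 .
\]
Our unknown is $U=(\alpha,X_+,X_-,u_+,u_-)$. It ranges over the open set $\cU$ of states such that $0<\alpha<1$, $X_\pm$ lies in the domain of $G_\pm$, and $|\delta u|<c_-$.

The Gibbs relation turns the energy equations into
\[
m_+\theta_+D_+\sigma_+=\delta p\,Q_p-Q_\theta,\qquad m_-\theta_-D_-\sigma_-=\delta u\cdot Q_u+Q_\theta .
\]
Hence, for $C^1$ solutions, \eqref{BN} is equivalent to
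\begin{equation}\label{eq:prim}
\left\{
\begin{aligned}
&D_+\alpha-k_p\,\delta p/\eps=0,\\
&H_+D_+X_++\alpha_+(\Div u_+)\be_1+\Gamma\,\delta X=\Pi_+\be_2,\\
&H_-D_-X_-+(\alpha_-\Div u_-+\delta u\cdot\nabla\alpha)\be_1-\Gamma\,\delta X=\Pi_-\be_2,\\
&m_+D_+u_++\alpha_+\nabla p_++\delta p\,\nabla\alpha+k_u\,\delta u/\tau=0,\\
&m_-D_-u_-+\alpha_-\nabla p_--k_u\,\delta u/\tau=0,
\end{aligned}
\right.
\end{equation}
where
\[
\Gamma=\diag\Big(\frac{k_p}{\eps},\frac{k_\theta}{\theta_+\mu}\Big),\qquad \Pi_+=\frac{\delta p\,Q_p}{\theta_+},\qquad \Pi_-=\frac{\delta u\cdot Q_u}{\theta_-}+\frac{\delta\theta\,Q_\theta}{\theta_+\theta_-}.
\]
We index the three mechanisms by $i\in\{u,p,\theta\}$, put $(\nu_u,\nu_p,\nu_\theta)=(\tau,\eps,\mu)$, and introduce the linear maps
\[
z(U)=(\delta u,\delta p,\delta\theta),\qquad y(U)=(\delta u/\tau,\ \delta p/\eps,\ \delta\theta/\mu).
\]
Solving \eqref{eq:prim} for the time derivatives gives $\cL(U)U=0$, where
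\begin{equation}\label{eq:L}
\cL(U)W=\partial_tW+A^j(U)\partial_jW+R(U)\,y(W).
\end{equation}
Repeated indices are summed. The matrices $A^j$ and $R$ are smooth on $\cU$ and independent of the relaxation times. In $\Pi_\pm$, each product $z_i\cdot y_i$ is read as $z_i(U)\cdot y_i(W)$. Since this equals $y_i(U)\cdot z_i(W)$, these terms are $O(|y(U)||W|)$. From \eqref{eq:prim} we also get
\begin{equation}\label{eq:N}
\begin{gathered}
z(R(U)y)=N(U)y+O\Big(\sum_i|z_i(U)||y_i|\Big),\\
N=\diag\Big(\frac{k_u\rho}{m_+m_-}I_d,\ (H_+^{-1}+H_-^{-1})\diag(k_p,k_\theta/\theta_+)\Big).
\end{gathered}
\end{equation}

Near equilibrium, the last four equations of \eqref{eq:prim} look like two Euler systems with a symmetric dissipative coupling. The difficulty is to control $\alpha$ together with them, and this cannot be done with a matrix.

\begin{remark}\label{rem:yong}
Linearize at a constant state $\bar U$ with $z(\bar U)=0$ and $\bar u_\pm=0$, and let $\mathcal B W=R(\bar U)y(W)$, with $\eps<\infty$. The stability condition of \cite{Yong} requires a symmetric positive definite matrix $S$ such that all the $SA^j$ are symmetric and $S\mathcal B+\mathcal B^TS\ge0$. No such matrix exists. Indeed, the unit vector $e$ in the direction of $\alpha$ satisfies $A^je=\mathcal Be=0$. The linear form $\ell=e^TS$ would then satisfy $\ell A^j=0$ and $\ell\mathcal B=0$. The first condition makes $\ell$ a combination of $d\alpha$, $d\sigma_+$ and $d\sigma_-$. The second excludes $d\alpha$. Hence $e^TSe=\ell(e)=0$, which is impossible.
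\end{remark}

\subsection{Strategy}

For $W=(\dot\alpha,\dot X_\pm,\dot u_\pm)$ with $\dot X_\pm=(\dot p_\pm,\dot\theta_\pm)^T$, and with coefficients evaluated at $U$, we define
\begin{equation}\label{eq:defs}
\begin{gathered}
a=\frac1{\alpha_+\alpha_-},\qquad B=\frac{1}{ak_uk_p},\qquad \cE=a-\tau\eps\Div(B\nabla\,\cdot\,),\\
\varrho_\pm=\frac{\be_1\cdot H_\pm\dot X_\pm}{\alpha_\pm},\qquad Z=\frac{\rho_+\dot u_+-\rho_-\dot u_-}{ak_u},\qquad q=\frac{k_p\,\delta\dot p}{\eps}.
\end{gathered}
\end{equation}
The quantity $\varrho_\pm$ is the variation of $\log\rho_\pm$. Suppose first that $U=\bar U$ is as in Remark \ref{rem:yong} and that $\cL(\bar U)W=F$. Let $O(F)$ denote linear expressions in $F$ with bounded constant coefficients. Then
\begin{equation}\label{eq:const}
\begin{gathered}
\partial_t\dot\alpha=q+O(F),\qquad \partial_t\varrho_\pm+\Div\dot u_\pm\pm q/\alpha_\pm=O(F),\\
\delta\dot u+\tau\partial_tZ+\tau\eps B\nabla q=\tau\,O(F).
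\end{gathered}
\end{equation}
The last identity is obtained by dividing the momentum equations by $\alpha_\pm$ and subtracting. It allows us to eliminate $\Div\delta\dot u$, and we find
\begin{equation}\label{eq:theta}
\partial_t\Theta=O(F)+\tau\,O(\nabla F)+\tau\eps\,O(\nabla^2F),\qquad \Theta:=\cE\dot\alpha+\delta\varrho-\tau\Div Z .
\end{equation}
We therefore replace $\dot\alpha$ by
\[
\varphi=\cE^{-1}\Theta=\dot\alpha+\cE^{-1}(\delta\varrho-\tau\Div Z).
\]
At low frequencies, $a\varphi$ is the variation of $\log(m_+/m_-)$, which is the transported quantity of the one-velocity theory. At high frequencies, $\varphi$ is the variation of the volume fraction. The norm of $\tau\cE^{-1}\Div$ on $L^2$ is comparable to $\sqrt{\tau/\eps}$, and this is the origin of the condition $\tau=O(\eps)$.

\subsection{A nonlocal symmetrization adapted to the relaxation mechanisms}

We now carry out this construction for variable coefficients and away from equilibrium.

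\begin{prop}\label{prop:lin}
Assume \eqref{cond} and $\tau\le1$. Let $K\subset\cU$ be compact, and let $U\in C^1([0,T]\times\R^d;K)$ have bounded first derivatives, with $|\nabla U|\le L$. Set
\[
g(t)=1+\|\partial_tU(t)\|_\infty+\|y(U(t))\|_\infty .
\]
There is $C=C(K,L,\Lambda)$ such that, if $W\in C([0,T];L^2)$ and $F=\cL(U)W\in L^1(0,T;L^2)$, then
\begin{equation}\label{eq:lin}
\|W(t)\|\le Ce^{C\int_0^tg}\|W(0)\|+C\int_0^te^{C\int_{t'}^tg}\|F(t')\|\,dt' .
\end{equation}
\end{prop}

\begin{proof}
By Friedrichs' mollification lemma we may assume that $W\in W^{1,1}(0,T;H^2)$. We write $\fr$ for any scalar, vector or matrix field such that
\[
\|\fr(t)\|\le C\big(g(t)\|W(t)\|+\|F(t)\|\big).
\]
The terms coming from $\Pi_\pm$ are of this type. So is the product of a field bounded in $L^2$ by $C\|W\|$ with $y(U)$, or with a first derivative of a smooth function of $U$. By \eqref{cond},
\begin{equation}\label{eq:small}
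|\delta u|\Big(\frac1\tau+\frac1\eps+\frac1\mu\Big)+\frac{|\delta p|}{\eps}\le Cg .
\end{equation}

\emph{Step 1: removing $\nabla\dot\alpha$.} The matrix $B_0=I_d-\delta u\otimes\delta u/c_-^2$ is uniformly positive on $K$. Define $\psi$ by
\begin{equation}\label{eq:psi}
\psi-\Div(B_0\nabla\psi)=\Div(\dot\alpha\,\delta u/\alpha_-).
\end{equation}
Since $D_+\dot\alpha=k_p\delta\dot p/\eps+\fr$, the bound \eqref{eq:small} gives
\[
D_+(\dot\alpha\,\delta u/\alpha_-)=\fr,\qquad D_+(\dot\alpha\,\delta p/\alpha_+)=\fr .
\]
Lemma \ref{lem:ell} with $h=1$ then yields
\begin{equation}\label{eq:psi2}
\|\psi\|_{H^1}\le C\|\delta u\|_\infty\|\dot\alpha\|,\qquad D_+\nabla\psi=\fr .
\end{equation}
Let $X^c=\alpha_-c_-^{-2}(\delta u\cdot\nabla\psi)H_-^{-1}\be_1$. Its first component is $p^c=\rho_-\delta u\cdot\nabla\psi$. Using $D_-=D_+-\delta u\cdot\nabla$, \eqref{eq:psi2} and then \eqref{eq:psi}, we get
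\begin{gather*}
m_-D_-\nabla\psi+\alpha_-\nabla p^c=\fr,\\
H_-D_-X^c+\alpha_-(\Delta\psi)\be_1=\alpha_-(B_0:\nabla^2\psi)\be_1+\fr=-(\delta u\cdot\nabla\dot\alpha)\be_1+\fr .
\end{gather*}
Define $\tilde W=(\tilde X_\pm,\tilde u_\pm)$ by
\begin{equation}\label{eq:tilde}
\tilde X_+=\dot X_++\frac{\delta p}{\alpha_+}\dot\alpha\,\be_1,\qquad \tilde u_+=\dot u_+,\qquad \tilde X_-=\dot X_--X^c,\qquad \tilde u_-=\dot u_--\nabla\psi .
\end{equation}
By \eqref{eq:small} and \eqref{eq:psi2}, the singular terms $\Gamma X^c$, $\nabla\psi/\tau$ and $\dot\alpha\,\delta p\,\Gamma\be_1$ created by these corrections are of type $\fr$. Therefore
\begin{equation}\label{eq:acoustic}
\left\{
\begin{aligned}
&D_+\dot\alpha=k_p\,\delta\tilde p/\eps+\fr,\\
&H_\pm D_\pm\tilde X_\pm+\alpha_\pm(\Div\tilde u_\pm)\be_1\pm\Gamma\,\delta\tilde X=\fr,\\
&m_\pm D_\pm\tilde u_\pm+\alpha_\pm\nabla\tilde p_\pm\pm k_u\,\delta\tilde u/\tau=\fr .
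\end{aligned}
\right.
\end{equation}

\emph{Step 2: removing the source of $\dot\alpha$.} If $\eps>1$ we set $\chi=0$, and $D_+\dot\alpha=\fr$. Assume now that $\eps\le1$. Define $\varrho_\pm$, $Z$ and $q$ by \eqref{eq:defs}, with $(\tilde X_\pm,\tilde u_\pm)$ in place of $(\dot X_\pm,\dot u_\pm)$. If $\|f\|\le C\|W\|$, then
\[
(D_+-D_-)f=\Div(f\,\delta u)-f\Div\delta u=\tau\Div\fr+\fr .
\]
The computations leading to \eqref{eq:const}, applied to \eqref{eq:acoustic}, thus give
\[
D_+\delta\varrho+\Div\delta\tilde u+aq=\fr+\tau\Div\fr,\qquad
\delta\tilde u+\tau D_+Z+\tau\eps B\nabla q=\tau\fr+\tau^2\Div\fr .
\]
Here we used $\nabla\delta\tilde p=(\eps/k_p)\nabla q+\fr$. Eliminating $\delta\tilde u$, we obtain
\begin{equation}\label{eq:hidden}
D_+\delta\varrho-\tau\Div D_+Z+\cE q=\fr+\tau\Div\fr+\tau^2\Div\Div\fr .
\end{equation}
Let $h=\sqrt{\tau\eps}\le1$, so that $\tau\le\sqrt\Lambda\,h$, and set $\chi=\cE^{-1}(\delta\varrho-\tau\Div Z)$. By Lemma \ref{lem:ell}(i), $\|\chi\|\le C\|\tilde W\|$. By Lemma \ref{lem:ell}(iii) and \eqref{eq:hidden},
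\[
\cE(D_+\chi+q)=\fr+h\Div\fr+h^2\Div\Div\fr .
\]
Lemma \ref{lem:ell}(ii) gives $D_+\chi+q=\fr$. In both cases, $\varphi=\dot\alpha+\chi$ satisfies
\begin{equation}\label{eq:phi}
D_+\varphi=\fr .
\end{equation}

\emph{Step 3: the energy.} Set
\[
\mathcal N^2=\|\varphi\|^2+\sum_\pm\int_{\R^d}\big(H_\pm\tilde X_\pm\cdot\tilde X_\pm+m_\pm|\tilde u_\pm|^2\big).
\]
The corrections in \eqref{eq:tilde} are bounded in $L^2$ by $C\|\dot\alpha\|$, and $\|\varphi-\dot\alpha\|\le C\|\tilde W\|$. Both changes of unknowns are therefore triangular with bounded inverse, and $C^{-1}\|W\|\le\mathcal N\le C\|W\|$. We multiply \eqref{eq:phi} and the last two lines of \eqref{eq:acoustic} by $\varphi$, $\tilde X_\pm$ and $\tilde u_\pm$, and integrate by parts:
\[
\frac12\frac{d}{dt}\mathcal N^2+\int_{\R^d}\Big(\Gamma\delta\tilde X\cdot\delta\tilde X+\frac{k_u}{\tau}|\delta\tilde u|^2\Big)\le C\mathcal N\,(g\mathcal N+\|F\|).
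\]
Gr\"onwall's lemma gives \eqref{eq:lin}.
\end{proof}

\begin{remark}\label{rem:symbol}
In the definitions of $X^c$ and $\tilde u_-$, replace $\nabla\psi$ by its principal symbol
\[
-\frac{(\xi\cdot\delta u)\,\xi}{\alpha_-\,B_0\xi\cdot\xi}\,\dot\alpha .
\]
By the computation of Step 1, the map $W\mapsto(\dot\alpha,\tilde W)$ then conjugates $A^j\xi_j$ to the direct sum of $u_+\cdot\xi$ and two Euler symbols. Hence the quadratic form $\dot\alpha^2+\sum_\pm(H_\pm\tilde X_\pm\cdot\tilde X_\pm+m_\pm|\tilde u_\pm|^2)$ is a smooth symbolic symmetrizer on $\cU$. Proposition \ref{prop:local} therefore applies to \eqref{BN} for fixed relaxation times.
\end{remark}

\section{Main results}

Throughout the paper $s>d/2+1$, and $\bar U\in\cU$ is a constant state with $y(\bar U)=0$. Constants may depend on $d$, $s$, $\bar U$ and the functions $G_\pm,k_u,k_p,k_\theta$.

To treat all the limits at once, we fix a set $J\subset\{u,p,\theta\}$ of \emph{fast} mechanisms, with $u\in J$, and assume that
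\begin{equation}\label{eq:J}
\nu_i\in(0,1]\ \text{ for }i\in J,\qquad \nu_i\in[1,\infty]\ \text{ for }i\notin J .
\end{equation}
The threshold $1$ is a normalization, since a fixed factor can be absorbed in $k_i$. Subscripts $J$ and $J^c$ select the corresponding components of $z$ and $y$, and the corresponding columns of $R$. We set $\nu=\max_{i\in J}\nu_i$.

\begin{theorem}[Uniform local well-posedness]\label{thm:LWP}
Let $K_0\subset\cU$ be compact and let $M,\Lambda\ge1$. There exist positive constants $\eta_0$, $T$ and $C$, depending on $(K_0,M,\Lambda)$, with the following property. Assume \eqref{cond} and \eqref{eq:J}, and let $U_0$ satisfy
\[
U_0(\R^d)\subset K_0,\qquad \|U_0-\bar U\|_{H^s}\le M,\qquad \|z_J(U_0)\|_\infty\le\eta_0 .
\]
Then \eqref{BN} has a unique solution with data $U_0$ such that $U-\bar U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. It takes values in a compact subset of $\cU$ depending only on $K_0$, and
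\begin{equation}\label{eq:bound}
\|U-\bar U\|_{L^\infty(0,T;H^s)}+\Big\|\Big(\frac{\delta u}{\tau},\frac{\delta p}{\eps},\frac{\delta\theta}{\mu}\Big)\Big\|_{L^1(0,T;H^{s-1})}\le C\|U_0-\bar U\|_{H^s}.
\end{equation}
\end{theorem}

The data may be large. The initial disequilibrium must be small, but it need not vanish with the relaxation times.

When $\nu\to0$ with the other times fixed, $y_J$ is replaced by a Lagrange multiplier $Y$, and the formal limit is
\begin{equation}\label{KJ}\tag{$K_J$}
z_J(V)=0,\qquad \partial_tV+A^j(V)\partial_jV+R_J(V)Y+R_{J^c}(V)y_{J^c}(V)=0 .
\end{equation}
Define
\begin{equation}\label{eq:Phi}
N_J(U)=z_J\circ R_J(U),\qquad \Phi(U)=-z_J\big(A^j(U)\partial_jU+R_{J^c}(U)y_{J^c}(U)\big).
\end{equation}
By \eqref{eq:N}, $N_J(V)$ is invertible when $z_J(V)=0$, so that $Y=N_J(V)^{-1}\Phi(V)$. Eliminating $Y$ gives the following systems:
\begin{itemize}
\item for $J=\{u,p\}$, the Kapila model \eqref{K}, with heat exchange if $\mu<\infty$;
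\item for $J=\{u\}$, the one-velocity Baer--Nunziato model, studied for perfect gases in \cite{BCG2};
\item for $J=\{u,p,\theta\}$, the one-pressure, one-temperature model that is the limit system in \cite{BCG2};
\item for $J=\{u,\theta\}$, the model with two pressures and one temperature.
\end{itemize}
Each is an Euler system with additional advected unknowns, and has local classical solutions. The initial layer $I(t,x)$ is defined by the ordinary differential equation
\begin{equation}\label{eq:layer}
\partial_tI+R_J(I)\,y_J(I)=0,\qquad I(0)=U_0 .
\end{equation}

\begin{theorem}[Relaxation limit]\label{thm:limit}
Assume the hypotheses of Theorem \ref{thm:LWP}, with $s\ge2$ and with a possibly smaller $\eta_0(K_0,M,\Lambda)$. Then $I$ exists for all $t\geq0$ and converges to a state $I_\infty$ with $z_J(I_\infty)=0$:
\begin{equation}\label{eq:layerdecay}
\|I(t)-I_\infty\|_{H^1\cap L^\infty}\le C\|z_J(U_0)\|_{H^1\cap L^\infty}\,e^{-t/(C\nu)} .
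\end{equation}
Let $T_*<\infty$, and let $V\in\bar U+C([0,T_*];H^s)$ be a solution of \eqref{KJ} with values in a compact subset of $\cU$. There are $c_*,C_*>0$, depending on $(V,T_*,K_0,M,\Lambda)$, such that if
\[
\mathfrak d:=\nu+\|I_\infty-V(0)\|\le c_*,
\]
then $U$ exists on $[0,T_*]$, satisfies \eqref{eq:bound} there with the constant $C_*$, and
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T_*]}\big\|U(t)-V(t)-(I(t)-I_\infty)\big\|\le C_*\mathfrak d .
\end{equation}
\end{theorem}

By interpolation, $U-V\to0$ in $C([t_0,T_*];H^{s'})$ as $\mathfrak d\to0$, for all $s'<s$ and $t_0>0$. If $\nu\to0$ and $U_0-V(0)\to0$ in $L^2$, then $\mathfrak d\to0$ by \eqref{eq:layerdecay}, and one can take $t_0=0$. In particular, if $U_0=V(0)$, the Kapila model approximates \eqref{BN} with an error $O(\tau+\eps)$ in $L^\infty(0,T_*;L^2)$.

The next theorem shows that the condition $\tau=O(\eps)$ is necessary in Theorem \ref{thm:LWP}. It holds in every dimension and for all equations of state and exchange coefficients.

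\begin{theorem}[Norm inflation]\label{thm:inflation}
Let $z(\bar U)=0$ and $\bar u_\pm=0$. Consider a sequence of parameters with $\tau\to0$, $\tau/\eps\to\infty$ and arbitrary $\mu\in(0,\infty]$. There are data $U_0\in\bar U+H^\infty$ with
\[
\|U_0-\bar U\|_{H^s}+\|y(U_0)\|_{H^{s-1}}\to0
\]
such that the corresponding maximal solutions, defined on $[0,T_{\max})$, satisfy
\[
\sup_{t<\min(\tau,T_{\max})}\|U(t)-\bar U\|_{H^s}\to\infty .
\]
\end{theorem}

One might hope that this is only a finite loss of derivatives. Our last result shows that it is not.

\begin{theorem}[Instability for smooth data]\label{thm:vortex}
Let $d\ge2$, $1<\beta<2$, $\eps=\tau^\beta$ and $\mu=\infty$. Let the phases be perfect gases with adiabatic exponents $\gamma_\pm>1$, and let $k_u=1$ and $k_p=1/(p_++p_-)$. There exist $V_0\in\bar U+C_c^\infty$, with values in $\cU$ and $\delta u=\delta p=0$, and data $U_0^\tau\in\bar U+C_c^\infty$ satisfying
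\begin{equation}\label{eq:smoothdata}
\|U_0^\tau-V_0\|_{H^k}\le C_k\tau\quad\text{for every }k,
\end{equation}
with the following property. Let $s>d/2+1$, $M>0$ and a compact set $K\subset\cU$ be given. For all small enough $\tau$, \eqref{BN} has no solution on $[0,|\log\tau|^{-1/4}]$ with data $U_0^\tau$ that takes values in $K$ and satisfies $\sup_t\|U(t)-\bar U\|_{H^s}\le M$.
\end{theorem}

\begin{remark}
If $\eps=\tau^\beta$ with $0<\beta\le1$, then by Theorem \ref{thm:limit} any data satisfying \eqref{eq:smoothdata} give solutions that converge to the solution of \eqref{K} in every $H^k$. The exponent $\beta=1$ is thus critical even for smooth, well-prepared data.
\end{remark}

\begin{remark}
All these results concern classical solutions. Theorems \ref{thm:inflation} and \ref{thm:vortex} do not exclude convergence of weak solutions in a weak topology. We do not claim that the other half of \eqref{cond}, namely $\tau=O(\mu)$, is necessary.
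\end{remark}

\section{Proof of Theorem \ref{thm:LWP}}

To use Proposition \ref{prop:lin} we need $y(U)$ to be integrable in time. The following lemma requires no ordering of the relaxation times. For $\zeta=(\zeta_i)_{i\in J}$ we write $\zeta^\sharp=(\zeta_i/\nu_i)_{i\in J}$.

\begin{lemma}\label{lem:damp}
Let $K\subset\cU$ be compact. There are $\eta,C>0$, depending only on $K$, with the following property. Let $U$ be a $C^1$ function with values in $K$ and $|z_J(U)|\le\eta$, and let $\partial_t\zeta+N_J(U)\zeta^\sharp=f$. Then, for $q\in\{2,\infty\}$,
\[
\|\zeta(t)\|_q+\int_0^t\|\zeta^\sharp\|_q\le C\|\zeta(0)\|_q+C\int_0^t\big(\|f\|_q+\|\partial_tU\|_\infty\|\zeta\|_q\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:N}, we may replace $N_J$ by the $J\times J$ block of $N$. The error is $O(\eta|\zeta^\sharp|)$ and is absorbed at the end. If $r\ge0$ satisfies $\partial_tr+\kappa r\le f_0$ pointwise, with a constant $\kappa>0$, then Duhamel's formula and Minkowski's inequality give
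\begin{equation}\label{eq:duh}
\|r(t)\|_q+\kappa\int_0^t\|r\|_q\le\|r(0)\|_q+\int_0^t\|f_0\|_q .
\end{equation}
This applies with $r=|\zeta_i|$ and $\kappa=c/\nu_i$ to each component that is not coupled to the others.

It remains to treat $\zeta'=(\zeta_p,\zeta_\theta)$ when $p,\theta\in J$. Let $r^2=(H_+^{-1}+H_-^{-1})^{-1}\zeta'\cdot\zeta'$. Then
\[
r\,\partial_tr+\frac{k_p}{\eps}\zeta_p^2+\frac{k_\theta}{\theta_+\mu}\zeta_\theta^2\le Cr\big(|f|+|\partial_tU||\zeta|\big).
\]
We apply \eqref{eq:duh} with $\kappa=c/\max(\eps,\mu)$. This bounds $\|\zeta'(t)\|_q$, and also $\int_0^t\|\zeta_i\|_q/\nu_i$ for the index $i$ with the larger relaxation time. The other component solves a scalar damped equation with source $O(|f|+|\zeta_i|/\nu_i)$, and we use \eqref{eq:duh} once more.
\end{proof}

\begin{prop}\label{prop:apriori}
Let $K\subset\cU$ be compact and assume \eqref{eq:J}. There is $\eta=\eta(K)>0$ with the following property. Let $U\in\bar U+C([0,T];H^s)$ solve \eqref{BN}, with
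\begin{equation}\label{eq:boot}
U\in K,\qquad|\nabla U|\le L,\qquad|z_J(U)|\le\eta\qquad\text{on }[0,T]\times\R^d .
\end{equation}
Then, with $C=C(K,L)$,
\begin{align}
\|z_J(U(t))\|_\infty+\int_0^tg&\le C\big(\|z_J(U_0)\|_\infty+t\big),\label{eq:ap1}\\
\int_0^t\|y(U)\|_{H^{s-1}}&\le C\|z_J(U_0)\|_{H^{s-1}}+C\int_0^tg\,\|U-\bar U\|_{H^s}.\label{eq:ap2}
\end{align}
If moreover \eqref{cond} holds, then so does \eqref{eq:bound}, with a constant depending only on $K$, $L$, $\Lambda$ and an upper bound for $T$.
\end{prop}

\begin{proof}
We write $z=z(U)$ and $y=y(U)$. By \eqref{eq:J}, $\|y_{J^c}\|_\infty\le C$ and $\|y_{J^c}\|_{H^s}\le C\|U-\bar U\|_{H^s}$. With the notation \eqref{eq:Phi} and by Proposition \ref{prop:calc},
\begin{equation}\label{eq:zJ}
\partial_tz_J+N_J(U)y_J=\Phi(U),\qquad\|\Phi(U)\|_\infty\le C,\qquad\|\Phi(U)\|_{H^{s-1}}\le C\|U-\bar U\|_{H^s}.
\end{equation}
Moreover $\|\partial_tU\|_\infty\le C(K)(1+L+\|y_J\|_\infty)$. We apply Lemma \ref{lem:damp} with $q=\infty$. After decreasing $\eta(K)$, the term $C(K)\eta\int_0^t\|y_J\|_\infty$ is absorbed, and \eqref{eq:ap1} follows.

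With $q=2$, the lemma bounds $\int_0^t\|y_J\|$ by the right-hand side of \eqref{eq:ap2}. Next we apply it to $\zeta=\jap^{s-1}z_J$, where $\jap=(1-\Delta)^{1/2}$. By \eqref{eq:zJ} and \eqref{eq:KP}, the source satisfies
\[
\|f\|\le C\|y_J\|_{H^{s-2}}+Cg\|U-\bar U\|_{H^s}.
\]
For any $\kappa>0$ we have $\|y_J\|_{H^{s-2}}\le\kappa\|y_J\|_{H^{s-1}}+C_\kappa\|y_J\|$. Choosing $\kappa$ small gives \eqref{eq:ap2}.

Finally, let $W=\jap^s(U-\bar U)$. Since $y(\cdot)$ is linear and $y(\bar U)=0$,
\[
\cL(U)W=[A^j(U),\jap^s]\partial_jU+[R(U),\jap^s]y .
\]
By \eqref{eq:KP}, $\|\cL(U)W\|\le Cg\|W\|+C\|y\|_{H^{s-1}}$. Proposition \ref{prop:lin}, \eqref{eq:ap1} and \eqref{eq:ap2} give
\[
\|W(t)\|\le C\|W(0)\|+C\int_0^tg\|W\| .
\]
Gr\"onwall's lemma and \eqref{eq:ap1} bound $\|W\|$, and \eqref{eq:ap2} then completes the proof of \eqref{eq:bound}.
\end{proof}

We can now prove the theorem. Let $K\subset\cU$ be a compact neighborhood of $K_0$. Choose $L=L(M)$ such that $\|\nabla U_0\|_\infty\le L-1$, and take $\eta_0\le\eta(K)/2$. Let $U$ be the maximal solution given by Remark \ref{rem:symbol}. On any interval $[0,t]\subset[0,1]$ where \eqref{eq:boot} holds, Proposition \ref{prop:apriori} gives
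\[
\|U(t)-\bar U\|_{H^s}\le CM,\qquad\|z_J(U(t))\|_\infty+\|U(t)-U_0\|_\infty\le C(\eta_0+t).
\]
Fix $\varsigma\in(0,1)$ such that $H^s\subset C^{1,\varsigma}$. By interpolation,
\[
\|\nabla U(t)-\nabla U_0\|_\infty\le C(\eta_0+t)^{\varsigma/(1+\varsigma)} .
\]
If $\eta_0$ and $T$ are small enough in terms of $(K_0,M,\Lambda)$, these bounds strictly improve \eqref{eq:boot} for $t\le T$. By continuity and the continuation criterion of Proposition \ref{prop:local}, the solution exists on $[0,T]$ and satisfies \eqref{eq:boot} and \eqref{eq:bound}. \qed

\section{Proof of Theorem \ref{thm:limit}}

\emph{Step 1: the initial layer.} Let $K$ be as in the previous section. We have $\partial_tz_J(I)+N_J(I)y_J(I)=0$ and $|\partial_tI|\le C|y_J(I)|$. For $\eta_0$ small, Lemma \ref{lem:damp} with $q=\infty$ and a continuity argument show that $I$ stays in $K$ for all time, with
\[
\sup_{t\geq 0}\|z_J(I)\|_\infty+\int_0^\infty\|y_J(I)\|_\infty\le C\eta_0 .
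\]
In further applications of the lemma, the term containing $\partial_tI$ can therefore be absorbed.

The derivative $\zeta=\partial_jz_J(I)$ solves the equation of the lemma with $f=O(|\nabla I||y_J(I)|)$. Also, $\partial_t\partial_jI=O(|\zeta^\sharp|+|\nabla I||y_J(I)|)$. Hence
\[
\sup_{[0,t]}\|\nabla I\|_\infty\le C\|\nabla U_0\|_\infty+C\eta_0\sup_{[0,t]}\|\nabla I\|_\infty,
\]
and $\nabla I$ is uniformly bounded. We now apply the lemma on $[t,\infty)$, first to $z_J(I)$ with $q=2$ and $q=\infty$, and then to $\nabla z_J(I)$ with $q=2$. This gives
\[
\mathcal Y(t):=\int_t^\infty\|y_J(I)\|_{H^1\cap L^\infty}\le C\|z_J(I(t))\|_{H^1\cap L^\infty}\le-C\nu\,\mathcal Y'(t).
\]
Thus $\mathcal Y(t)\le\mathcal Y(0)e^{-t/(C\nu)}$. Integrating \eqref{eq:layer} yields \eqref{eq:layerdecay}, and $z_J(I_\infty)=0$ because $y_J(I)$ is integrable. In particular,
\begin{equation}\label{eq:layerint}
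\int_0^\infty\big(\|I-I_\infty\|_{H^1}+t\,\|y_J(I)\|_\infty\big)dt\le C\nu .
\end{equation}

\emph{Step 2: the error.} The multiplier $Y=N_J(V)^{-1}\Phi(V)$ and $\partial_tV$ are bounded in $H^{s-1}$. Since $s\ge2$, $Y$ is bounded in $H^1\cap L^\infty$ and $\partial_tY$ is bounded in $L^2$. Let $V_1$ be the vector whose $u_+$, $p_+$ or $\theta_+$ component is $\nu_iY_i$ for the corresponding $i\in J$, all its other components being zero. Then $y_J(V_1)=Y$, $y_{J^c}(V_1)=0$ and $\|V_1\|_{H^1}+\|\partial_tV_1\|\le C\nu$. Set
\[
U^a=V+V_1+I-I_\infty,\qquad W=U-U^a .
\]
Using \eqref{KJ} and \eqref{eq:layer}, we find
\begin{align*}
-\cL(U)W={}&(A^j(U)-A^j(V))\partial_jV+(R_J(U)-R_J(V))Y\\
&+(R_{J^c}(U)-R_{J^c}(V))y_{J^c}(V)+(R_J(U)-R_J(I))y_J(I)\\
&+A^j(U)\partial_j(I-I_\infty)+R_{J^c}(U)y_{J^c}(I-I_\infty)+\partial_tV_1+A^j(U)\partial_jV_1 .
\end{align*}
Moreover,
\[
\|U-V\|\le\|W\|+C\nu+\|I-I_\infty\|,\qquad\|U-I\|\le\|W\|+C\mathfrak d+Ct,\qquad\|W(0)\|\le C\mathfrak d .
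\]
As long as $U$ stays in a fixed compact subset of $\cU$, it follows that
\[
\|\cL(U)W\|\le C\big(1+\|y_J(I)\|_\infty\big)\big(\|W\|+\mathfrak d\big)+C\|I-I_\infty\|_{H^1}+Ct\|y_J(I)\|_\infty .
\]
Proposition \ref{prop:lin}, \eqref{eq:layerint} and Gr\"onwall's lemma give $\|W\|\le C\mathfrak d$. This proves \eqref{eq:rate} on any interval $[0,T']\subset[0,T_*]$ on which $U$ stays in a fixed compact set and $\|\nabla U\|_\infty$ and $\int g$ are uniformly bounded. One such interval is $[0,\min(T,T_*)]$, with $T$ from Theorem \ref{thm:LWP}.

\emph{Step 3: continuation.} Suppose that $T<T_*$. Let $K'\subset\cU$ be a compact neighborhood of the closure of the range of $V$, and let $L'=1+\sup|\nabla V|$. Let $t\geq T$ be a time at which \eqref{eq:rate} and a uniform $H^s$ bound hold. By \eqref{eq:layerdecay} and interpolation,
\begin{equation}\label{eq:close}
\|U(t)-V(t)\|_{W^{1,\infty}}\le C\mathfrak d^{\,c}\qquad\text{for some }c>0 .
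\end{equation}
For small $\mathfrak d$, the conditions \eqref{eq:boot} with $(K',L',\eta(K'))$ therefore hold strictly at $t=T$. As long as they hold, Proposition \ref{prop:apriori}, applied from time $T$, bounds $\|U-\bar U\|_{H^s}$ and $\int g$. Step 2 then gives \eqref{eq:rate}, and \eqref{eq:close} strictly improves these conditions. The solution thus extends to $[0,T_*]$ with the stated bounds. \qed

\section{Proof of Theorem \ref{thm:inflation}}

Let $b=\min(\tau/\eps,1/\tau)^{1/2}$, so that $b\to\infty$. We choose $U_0-\bar U$ with all components equal to zero except $u_+$. For $u_+$ we take a real gradient field with Fourier support in $\{b/(2\tau)\le|\xi|\le b/\tau\}$ and with $H^s$ norm $b^{-1/2}$. Then $\|y(U_0)\|_{H^{s-1}}\le Cb^{-3/2}$, so the data have the required properties.

Suppose that, along a subsequence, $\|U-\bar U\|_{H^s}$ is uniformly bounded for $t<\min(\tau,T_{\max})$. Take $J=\{u,p\}$ if $\mu\ge1$, and $J=\{u,p,\theta\}$ otherwise. The estimates \eqref{eq:ap1} and \eqref{eq:ap2} do not require \eqref{cond}. By \eqref{eq:ap1} and a continuity argument, $\|U-\bar U\|_\infty\le C\tau$ on this interval, and hence $T_{\max}>\tau$. By \eqref{eq:ap2} and the equation,
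\[
\|y(U)\|_{L^1(0,\tau;H^{s-1})}+\|U-\bar U\|_{L^\infty(0,\tau;H^{s-1})}\le C\tau .
\]
Since $H^{s-1}$ is an algebra, the function
\[
\cL(\bar U)(U-\bar U)=(A^j(\bar U)-A^j(U))\partial_jU+(R(\bar U)-R(U))y(U)
\]
is $O(\tau^2)$ in $L^1(0,\tau;H^{s-1})$. Let $W$ be the projection of $U-\bar U$ onto the frequencies $|\xi|\le b/\tau$, and let $F=\cL(\bar U)W$. Then
\[
\|W\|_{L^\infty(0,\tau;H^s)}\le C,\qquad\|F\|_{L^1(0,\tau;H^s)}\le Cb\tau .
\]

Consider the quantity $\Theta$ associated with $W$. By \eqref{eq:theta}, for $t\le\tau$,
\[
\|\Theta(t)-\Theta(0)\|_{H^s}\le C(1+b+b^2\eps/\tau)\,b\tau\le C .
\]
We claim that the time average of $\Theta$ over $[0,\tau]$ is bounded in $H^s$. First,
\[
\|\cE\dot\alpha+\delta\varrho\|_{H^s}\le C(1+b^2\eps/\tau)\le C .
\]
Second, \eqref{eq:const} gives $\Div\dot u_\pm=-\partial_t(\varrho_\pm\pm\dot\alpha/\alpha_\pm)+O(F)$. The average of $\tau\Div Z$ equals $\int_0^\tau\Div Z\,dt$, so it is bounded in $H^s$ as well. This proves the claim, and it follows that $\|\Theta(0)\|_{H^s}\le C$.

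On the other hand, $\Theta(0)=-\tau\rho_+(ak_u)^{-1}\Div u_+(0)$ has $H^s$ norm at least $cb^{1/2}$. This is a contradiction. \qed

\section{Proof of Theorem \ref{thm:vortex}}

We perturb a mixture in rigid rotation. An excess of the heavier phase is pushed outward. The Coriolis force acts differently on the two phases, and this creates a pressure difference. When $\eps\ll\tau$, the pressure difference feeds back strongly on the volume fraction.

\emph{Step 1: the data.} Write $x=(r\cos\vartheta,r\sin\vartheta,x'')$ with $x''\in\R^{d-2}$. To a function $\cX=(\alpha,S_\pm,P_\pm,v_\pm,\Omega_\pm)$ of $(t,\vartheta)$ we associate the state $U[\cX]$ with volume fraction $\alpha$ and
\[
p_\pm=r^2P_\pm,\qquad\rho_\pm=(P_\pm e^{-S_\pm})^{1/\gamma_\pm},\qquad u_\pm=r(v_\pm\be_r+\Omega_\pm\be_\vartheta).
\]
On functions of $(t,\vartheta)$ we have $D_\pm=\partial_t+\Omega_\pm\partial_\vartheta$. Set
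\[
Q=\frac{\delta P}{\eps(P_++P_-)},\qquad\Sigma_+=Q\,\delta P,\qquad\Sigma_-=\frac{(\delta v)^2+(\delta\Omega)^2}{\tau}.
\]
A factor $1_+$ or $1_-$ marks a term that is present only in the equation of that phase. By \eqref{eq:prim}, $U[\cX]$ solves \eqref{BN} in $\{r>0\}$ if and only if
\begin{equation}\label{eq:red}
\left\{
\begin{aligned}
&D_+\alpha=Q,\qquad D_\pm S_\pm+2v_\pm=\frac{(\gamma_\pm-1)\Sigma_\pm}{\alpha_\pm P_\pm},\\
&m_\pm(D_\pm v_\pm+v_\pm^2-\Omega_\pm^2)+2\alpha_\pm P_\pm=\mp\delta v/\tau,\\
&m_\pm(D_\pm\Omega_\pm+2v_\pm\Omega_\pm)+\alpha_\pm\partial_\vartheta P_\pm+1_+\delta P\,\partial_\vartheta\alpha=\mp\delta\Omega/\tau,\\
&\frac{\alpha_\pm}{\gamma_\pm P_\pm}(D_\pm P_\pm+2v_\pm P_\pm)+\alpha_\pm(2v_\pm+\partial_\vartheta\Omega_\pm)+1_-\delta\Omega\,\partial_\vartheta\alpha\\
&\hspace{7cm}=\mp Q+\frac{(\gamma_\pm-1)\Sigma_\pm}{\gamma_\pm P_\pm}.
\end{aligned}
\right.
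\end{equation}
Let $\cX^*$ be a constant state with $\rho_+>\rho_-$, $v_\pm=0$, $\Omega_\pm=1$ and $P_\pm=\rho/2$. At this state, define the positive constants
\[
v_*=\alpha_+\alpha_-(\rho_+-\rho_-),\qquad\omega=(\rho_+-\rho_-)/\rho .
\]
At $\cX^*$, the left-hand side of the second line of \eqref{eq:red} equals $\mp v_*$. Set
\[
n_0=\Big\lfloor\frac1{\eps|\log\tau|^4}\Big\rfloor,\qquad\lambda=(\eps n_0)^{-1/2}\sim|\log\tau|^2,\qquad\mathfrak a=e^{-|\log\tau|^{3/2}},\qquad t_\tau=|\log\tau|^{-1/4}.
\]
Let $\cX_0$ be equal to $\cX^*$, except that
\[
v_+=\tau v_*+\mathfrak a\cos(n_0\vartheta),\qquad v_-=\mathfrak a\cos(n_0\vartheta).
\]
Let $\chi_0(r,x'')\in[0,1]$ be smooth, compactly supported in $\{r>0\}$, and equal to $1$ on $\{1/2\le r\le2,\ |x''|\le1\}$. We define
\[
V_0=\chi_0U[\cX^*]+(1-\chi_0)\bar U,\qquad U_0^\tau=\chi_0U[\cX_0]+(1-\chi_0)\bar U .
\]
Since $\mathfrak a$ is smaller than every power of $\tau$, \eqref{eq:smoothdata} holds.

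Assume that there is a solution $U$ on $[0,t_\tau]$ with values in $K$ and $\|U-\bar U\|_{H^s}\le M$. We derive a contradiction for small $\tau$. Constants may now depend on $s$, $K$ and $M$. They depend on $\tau$ only when denoted by $C_\tau$.

\emph{Step 2: reduction to \eqref{eq:red}.} With our closure laws, \eqref{BN} is invariant under isometries and under the dilations
\[
(\alpha,X_\pm,u_\pm)(t,x)\mapsto(\alpha,k^{-2}X_\pm,k^{-1}u_\pm)(t,kx).
\]
Let $U'$ be the image of $U$ under one of the following maps: a dilation with $k$ close to $1$, the rotation of angle $2\pi/n_0$, a small translation in $x''$, or the reflection $x''\mapsto-x''$. Let $x_0$ lie on the circle $\{r=1,\ x''=0\}$. Then $U'(0)=U(0)$ on $B(x_0,1/4)$.

Let $\cL_1$ be the operator \eqref{eq:L} with $\tau=\eps=\mu=1$. For $\kappa\ge1$, the function $W=e^{-\kappa|x-x_0|}(U-U')$ satisfies $|\cL_1(U)W|\le(C_\tau+C\kappa)|W|$. Proposition \ref{prop:lin} and Gr\"onwall's lemma give
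\[
\|W(t)\|\le C_\tau e^{\kappa(C_1t-1/4)},
\]
with $C_1$ independent of $\tau$. Letting $\kappa\to\infty$, we obtain $U=U'$ on $B(x_0,1/8)$ for $t<1/(8C_1)$, and hence for $t\le t_\tau$.

It follows that $U=U[\cX]$ near the circle, where $\cX$ solves \eqref{eq:red} with data $\cX_0$. Moreover, $\cX$ is $2\pi/n_0$-periodic and uniformly bounded in $C^{1,\varsigma}_\vartheta$ for some $\varsigma>0$. Write $\cX=\bar\cX(t)+w$, where $\bar\cX$ is the mean in $\vartheta$. Periodicity gives
\[
\|w\|_\infty\le Cn_0^{-1-\varsigma},\qquad\|\partial_\vartheta w\|_\infty\le Cn_0^{-\varsigma},
\]
where norms are now taken on the circle. Write \eqref{eq:red} as $\partial_t\cX+\mathcal A(\cX)\partial_\vartheta\cX=\mathcal G(\cX)$. Near $\cX^*$ we have $|\mathcal G''|\le C/\eps$. As long as $\bar\cX$ is near $\cX^*$, Taylor's formula therefore gives
\begin{equation}\label{eq:split}
\bar\cX'=\mathcal G(\bar\cX)+O(\tau),\qquad\big\|\partial_tw+\mathcal A(\bar\cX)\partial_\vartheta w-\mathcal G'(\bar\cX)w\big\|\le C\lambda^2n_0^{-\varsigma}\|w\| .
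\end{equation}
For the first identity we used $n_0^{-2}/\eps=\eps\lambda^4\le\tau$. From now on, $\alpha_\pm$, $\rho_\pm$, $P_\pm$, $\delta\Omega$ and the like denote values at $\bar\cX(t)$.

\emph{Step 3: the mean.} Let
\[
\mathsf y=(\delta v/\tau-v_*,\ \delta\Omega/\tau,\ \delta P/\eps),\qquad\mathsf d(t)=\tau+\sup_{[0,t]}|\bar\cX-\cX^*| .
\]
We have $\mathsf y(0)=0$ and $\mathsf d(0)\le C\tau$. As long as $\mathsf d$ is small and $|\mathsf y|\le1$, \eqref{eq:red} and \eqref{eq:split} give $\bar\cX'=O(\mathsf d+|\mathsf y|)$. Subtracting the equations of the two phases, we also get
\[
\tau\mathsf y_1'+c_1\mathsf y_1=O(\mathsf d),\qquad\tau\mathsf y_2'+c_2\mathsf y_2=O(\mathsf d),\qquad\eps\mathsf y_3'+c_3\mathsf y_3=O(\mathsf d),
\]
with $c_i(t)\ge c>0$. Hence $|\mathsf y|\le C\mathsf d$, and Gr\"onwall's lemma gives $\mathsf d\le C\tau$. By continuity, on all of $[0,t_\tau]$,
\begin{equation}\label{eq:mean}
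|\bar\cX-\cX^*|+|\bar\cX'|+|\mathcal G(\bar\cX)|+|\mathsf y|\le C\tau .
\end{equation}
In particular, $\delta\Omega=O(\tau^2)$ and $\delta P=O(\eps\tau)$.

\emph{Step 4: a normal form for the oscillations.} Expand
\[
w=\sum_{n}\hat w_n(t)\,e^{in(\vartheta-\int_0^t\Omega_+)},\qquad n=jn_0,\quad j\in\mathbb Z\setminus\{0\},
\]
and write $\hat w_n=(\hat\alpha,\hat S_\pm,\hat P_\pm,\hat v_\pm,\hat\Omega_\pm)$. We call a sequence $\fn=(\fn_n)$ \emph{negligible} if $\sum|\fn_n|^2\le C\tau^c\sum|\hat w_n|^2$ for some $c>0$. This class is stable under multiplication by powers of $\lambda$. Since $1<\beta<2$, both $\tau^2/\eps$ and $\eps/\tau$ are positive powers of $\tau$. We shall also use
\[
\frac1{|n|\eps}\le\lambda^2,\qquad\frac1{|n|\tau}\le\lambda^2\frac\eps\tau .
\]
Let $\partial_+=d/dt$, $\partial_-=d/dt-in\,\delta\Omega$ and $k=1/(P_++P_-)$. Linearizing \eqref{eq:red} and using \eqref{eq:split} and \eqref{eq:mean}, we obtain
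\begin{equation}\label{eq:fourier}
\left\{
\begin{aligned}
&\hat\alpha'=k\,\delta\hat P/\eps+\fn,\qquad\partial_\pm\hat S_\pm=O(|\hat v_+|+|\hat v_-|)+\fn,\\
&m_\pm\partial_\pm\hat v_\pm\pm\delta\hat v/\tau=\pm(\rho_\pm-\rho)\hat\alpha+O(|\hat S_\pm|+|\hat P_\pm|+|\hat\Omega_\pm|)+\fn,\\
&m_\pm(\partial_\pm\hat\Omega_\pm+2\hat v_\pm)+in\alpha_\pm\hat P_\pm\pm\delta\hat\Omega/\tau=-1_+\,in\,\delta P\,\hat\alpha+\fn,\\
&\frac{\alpha_\pm}{\gamma_\pm P_\pm}\partial_\pm\hat P_\pm+in\alpha_\pm\hat\Omega_\pm+\ell_\pm\pm k\,\delta\hat P/\eps=-1_-\,in\,\delta\Omega\,\hat\alpha+\fn .
\end{aligned}
\right.
\end{equation}
Here $\ell_\pm$ are linear forms in $(\hat v_+,\hat v_-)$ whose coefficients are evaluated at $\cX^*$, and so are constant. We make three changes of unknowns.

First, as in \eqref{eq:tilde}, we replace $\hat P_+$, $\hat P_-$ and $\hat\Omega_-$ by
\[
\hat P_++\frac{\delta P}{\alpha_+}\hat\alpha,\qquad\hat P_--\rho_-\delta\Omega\,\psi,\qquad\hat\Omega_--\psi,\qquad\text{where}\quad\psi=\frac{-\delta\Omega\,\hat\alpha}{\alpha_-\big(1-\rho_-(\delta\Omega)^2/(\gamma_-P_-)\big)} .
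\]
The new terms carrying a factor $n$ cancel the terms marked $1_\pm$ exactly. The corrections are $O(\tau^2|\hat\alpha|)$. Their time derivatives, and their products with $1/\eps$, are negligible. Keeping the same notation, we may thus drop the terms marked $1_\pm$ from \eqref{eq:fourier}.

Second, we subtract the response of $(\hat P_\pm,\hat\Omega_\pm)$ to the radial velocities:
\[
\hat q=\frac{2ik}{n\eps}(\rho_+\hat v_+-\rho_-\hat v_-),\qquad\tilde P_\pm=\hat P_\pm+\frac{2\rho_\pm\hat v_\pm}{in},\qquad\tilde\Omega_\pm=\hat\Omega_\pm+\frac{\ell_\pm\pm\hat q}{in\alpha_\pm}.
\]
These corrections are linear in $(\hat v_+,\hat v_-)$, with coefficients of size $O(\lambda^2/|n|)$. We have $|\hat v_\pm'|\le C(1/\tau+|n|\tau^2)|\hat w_n|+|\fn|$. Hence the images of the corrections under $\partial_\pm$, and their products with $1/\tau$, are negligible. Therefore
\begin{equation}\label{eq:fast}
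\left\{
\begin{aligned}
&\hat\alpha'=k\,\delta\tilde P/\eps+\hat q+\fn,\\
&m_\pm\partial_\pm\tilde\Omega_\pm+in\alpha_\pm\tilde P_\pm\pm\delta\tilde\Omega/\tau=\fn,\\
&\frac{\alpha_\pm}{\gamma_\pm P_\pm}\partial_\pm\tilde P_\pm+in\alpha_\pm\tilde\Omega_\pm\pm k\,\delta\tilde P/\eps=\fn .
\end{aligned}
\right.
\end{equation}

Third, we use the cancellation behind \eqref{eq:theta}. With $a=1/(\alpha_+\alpha_-)$, let
\[
\tilde Z=\rho_+\tilde\Omega_+-\rho_-\tilde\Omega_-,\qquad\tilde Y=a\hat\alpha+\frac{\tilde P_+}{\gamma_+P_+}-\frac{\tilde P_-}{\gamma_-P_-}.
\]
By \eqref{eq:fast},
\begin{align*}
\tilde Z'&=-in\,\delta\tilde P-a\,\delta\tilde\Omega/\tau+O(|n|\tau^2|\hat w_n|)+\fn,\\
\tilde Y'&=-in\,\delta\tilde\Omega+a\hat q+O(|n|\tau^2|\hat w_n|)+\fn .
\end{align*}
Define
\[
\phi=\frac1{\sqrt2\,\lambda}\Big(\hat\alpha+\frac{k\tilde Z}{in\eps}+\frac{ka\tilde Y}{n^2\eps\tau}\Big).
\]
In $\phi'$, the terms in $\delta\tilde P$ and $\delta\tilde\Omega$ cancel. Since $1/(n^2\eps\tau)\le\lambda^4\eps/\tau$, we are left with $\sqrt2\,\lambda\phi'=\hat q+\fn$. Let $\hat v=(m_+\hat v_++m_-\hat v_-)/\rho$. Using $k=1/\rho+O(\tau)$, we conclude that
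\begin{equation}\label{eq:slow}
\phi'=\frac{i\sqrt2\,\omega\lambda}{j}\hat v+O(\lambda|\delta\hat v|)+\fn,\qquad\hat\alpha=\sqrt2\,\lambda\phi+O\big(\lambda^2(|\tilde\Omega_+|+|\tilde\Omega_-|)\big)+\fn .
\end{equation}

\emph{Step 5: exponential growth.} Set $E=\sum_nE_n$, where
\[
E_n=|\phi|^2+\sum_\pm\Big(\frac{m_\pm}{\rho}|\hat v_\pm|^2+|\hat S_\pm|^2+\lambda^4m_\pm|\tilde\Omega_\pm|^2+\frac{\lambda^4\alpha_\pm}{\gamma_\pm P_\pm}|\tilde P_\pm|^2\Big).
\]
We have $c\lambda^{-2}|\hat w_n|^2\le E_n\le C\lambda^4|\hat w_n|^2$, so negligible terms contribute at most $CE$ to $E'$. The terms carrying a factor $in$ are skew-adjoint for this energy, and the singular terms in the last two lines of \eqref{eq:fast} are dissipative. From \eqref{eq:fourier}, \eqref{eq:fast} and \eqref{eq:slow}, we get
\[
E'+\frac2{\rho\tau}\sum_n|\delta\hat v|^2\le2\sqrt2\,\omega\lambda\sum_n\operatorname{Re}\Big(\big(1+\tfrac ij\big)\bar\phi\,\hat v\Big)+C\lambda\sum_n|\delta\hat v|\sqrt{E_n}+CE .
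\]
Now $|1+i/j|\le\sqrt2$, $2|\phi||\hat v|\le E_n$ and $\tau\lambda^2\le1$. Young's inequality gives
\[
E'+\frac c\tau\sum_n|\delta\hat v|^2\le(2\omega\lambda+C)E .
\]
Since $E(0)\le C\mathfrak a^2$, it follows that for $t\le t_\tau$,
\begin{equation}\label{eq:upper}
e^{-2\omega\lambda t}E(t)+\frac1\tau\int_0^te^{-2\omega\lambda t'}\sum_n|\delta\hat v|^2\,dt'\le C\mathfrak a^2 .
\end{equation}

The first harmonic attains this growth rate. For $n=n_0$ we have $n\,\delta\Omega=O(\tau^2/\eps)$. Adding the two equations for $\hat v_\pm$ in \eqref{eq:fourier} then gives $\hat v'=\sqrt2\,\omega\lambda\phi+O(\sqrt E)$. By \eqref{eq:slow} with $j=1$, the function $\Xi=\hat v+e^{-i\pi/4}\phi$ satisfies
\[
\Xi'=(1+i)\omega\lambda\,\Xi+O(\sqrt E+\lambda|\delta\hat v|),\qquad\Xi(0)=\big(\tfrac12+o(1)\big)\mathfrak a .
\]
Duhamel's formula and \eqref{eq:upper} yield
\[
\big|e^{-(1+i)\omega\lambda t_\tau}\Xi(t_\tau)-\Xi(0)\big|\le C(t_\tau+\lambda\sqrt\tau)\,\mathfrak a=o(\mathfrak a).
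\]
Thus $|\Xi(t_\tau)|\ge\frac14\mathfrak a\,e^{\omega\lambda t_\tau}$. This tends to infinity, because $\lambda t_\tau\sim|\log\tau|^{7/4}$. But $|\Xi|\le C\lambda^2\|w\|_\infty\le C$, and we have reached a contradiction. \qed

\section{Appendix}

\begin{lemma}\label{lem:ell}
Let $U$ and $g$ be as in Proposition \ref{prop:lin}, and let $0<h\le1$. Let $a$ be a positive function and $B$ a symmetric positive definite matrix, both depending smoothly on $U$. Set $\cE=a-h^2\Div(B\nabla\,\cdot\,)$. The following statements hold with constants depending only on $K$, $L$ and the maps $a$ and $B$.
\begin{enumerate}
\item[(i)] For $f,Z\in L^2$, the equation $\cE\chi=f+h\Div Z$ has a unique solution $\chi\in H^1$, and
\[
\|\chi\|+h\|\nabla\chi\|\le C(\|f\|+\|Z\|).
\]
\item[(ii)] If $\chi\in H^1$ and $\cE\chi=f+h\Div Z+h^2\Div\Div S$, then $\|\chi\|\le C(\|f\|+\|Z\|+\|S\|)$.
\item[(iii)] In (i), suppose that $f,Z\in L^\infty_tH^1\cap W^{1,1}_tL^2$. Then $\chi\in L^\infty_tH^2\cap W^{1,1}_tH^1$, and
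\[
\cE D_+\chi=D_+f+h\Div D_+Z+f_1+h\Div Z_1,\qquad\|f_1\|+\|Z_1\|\le Cg\,(\|f\|+\|Z\|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Lax--Milgram lemma.

If $\cE\zeta=f_0\in L^2$, then difference quotients show that $\zeta\in H^2$, with
\[
\cE(h\partial_j\zeta)=h\partial_jf_0-h(\partial_ja)\zeta+h\Div\big(h^2(\partial_jB)\nabla\zeta\big).
\]
By (i), $\|\zeta\|+h\|\nabla\zeta\|+h^2\|\nabla^2\zeta\|\le C\|f_0\|$. Testing the equation in (ii) against $\zeta=\cE^{-1}\chi$ proves (ii).

In (iii), the regularity of $\chi$ follows from the estimates above, since the coefficients are Lipschitz in $(t,x)$. Let $\tilde Z=Z+hB\nabla\chi$, so that $a\chi-f=h\Div\tilde Z$. We apply the operator $\partial_t+\Div(u_+\,\cdot\,)$ to this equation and use the identities
\begin{gather*}
\partial_t\Div\tilde Z+\Div(u_+\Div\tilde Z)=\Div\big(D_+\tilde Z-\tilde Z\cdot\nabla u_++\tilde Z\Div u_+\big),\\
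D_+\partial_j\chi=\partial_jD_+\chi-\partial_ju_+\cdot\nabla\chi .
\end{gather*}
They involve only first derivatives of $u_+$. We obtain the stated equation with
\[
|f_1|+|Z_1|\le Cg\,(|f|+|Z|+|\chi|+h|\nabla\chi|),
\]
and we conclude by (i).
\end{proof}

\begin{prop}[see \cite{KP,Taylor}]\label{prop:calc}
Let $r>0$. Then $\|fh\|_{H^r}\le C(\|f\|_\infty\|h\|_{H^r}+\|f\|_{H^r}\|h\|_\infty)$. Let $U\in\bar U+H^r$ take values in a compact set $K\subset\cU$, and let $f$ be smooth on $\cU$. Then $\|f(U)-f(\bar U)\|_{H^r}\le C\|U-\bar U\|_{H^r}$, and
\begin{equation}\label{eq:KP}
\big\|[f(U),\jap^r]h\big\|\le C\big(\|\nabla U\|_\infty\|h\|_{H^{r-1}}+\|U-\bar U\|_{H^r}\|h\|_\infty\big),
\end{equation}
where $C$ depends only on $r$, $d$, $f$ and $K$.
\end{prop}

\begin{prop}[{see \cite[Chapter 7]{Metivier} and \cite[Chapter 5]{Taylor}}]\label{prop:local}
Consider the system $\partial_tU+A^j(U)\partial_jU=f(U)$, with coefficients smooth on an open set $\cU$ and $f(\bar U)=0$. Suppose that there is a symmetric positive definite matrix $S(U,\xi)$, smooth on $\cU\times(\R^d\setminus\{0\})$ and homogeneous of degree $0$ in $\xi$, such that $S(U,\xi)A^j(U)\xi_j$ is symmetric. Let $s>d/2+1$, and let $U_0\in\bar U+H^s$ take values in a compact subset of $\cU$. Then there is a unique maximal solution, with
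\[
U-\bar U\in C([0,T_{\max});H^s)\cap C^1([0,T_{\max});H^{s-1}).
\]
If $T_{\max}<\infty$, then either $U$ leaves every compact subset of $\cU$, or $\|U-\bar U\|_{H^s}$ is unbounded.
\end{prop}

\end{document}
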